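\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathscr}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{Forcing $\Box_{\omega_1}$ with side conditions alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from CH, that $\Box_{\omega_1}$ can be added by a
proper, cardinal preserving forcing with finite conditions. The conditions
are finite systems of countable models and have no working part.
\end{abstract}

\maketitle

\section{Introduction}

Jensen's principle $\Box_{\omega_1}$ asks for a coherent choice of a short
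club in each limit ordinal below $\omega_2$. It holds in $\mathbf L$
\cite{Jen72}, and the classical way to add it is by initial segments, that
is, by conditions of size $\omega_1$. With finite conditions the task is more
delicate, since both $\omega_1$ and $\omega_2$ have to be protected.

Dolinar and D\v{z}amonja \cite{DD13} were the first to carry it out, assuming
CH and $2^{\omega_1}=\omega_2$. They built on the forcings of Friedman
\cite{Fri06} and Mitchell \cite{Mit09} for adding a club in $\omega_2$. Their
conditions consist of clubs, safeguards, intervals and models, tied together
by nine clauses. Under the same hypotheses Krueger \cite{Kru14} approximated
the clubs by finite sets of triples of ordinals, using his theory of adequate
sets for the side conditions. Neeman \cite{Nee17} gave a construction based
on side conditions with models of two types. In these proofs one has to
amalgamate an approximation to the square together with the models that
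constrain it. Here we dispense with the approximation, and prove the theorem
of Dolinar and D\v{z}amonja in the following form.

\begin{theorem}\label{Main}
Assume CH. There is a forcing $P$ of size $\omega_2$, whose conditions are
finite sets ordered by inclusion, such that $P$ is proper, has the
$\omega_2$-c.c., and forces $\Box_{\omega_1}$. In particular, $P$ preserves
all cardinals and cofinalities.
\end{theorem}

A condition is a finite set of countable models arranged in levels, subject
to three clauses. For $\alpha$ of cofinality $\omega_1$, the club $C_\alpha$
is simply the set of ordinals $\sup(M\cap\alpha)$, where $M$ ranges over the
models of the generic object that contain $\alpha$. Two requirements make
this work. Models on the same level must agree below each common limit point,
and this gives coherence. A model on level $k$ must be a union of models
eligible for level $i$, for each $i<k$, and this gives closure. One
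amalgamation lemma then yields properness, the chain condition and the density
arguments. The proof uses only textbook facts, and the hypothesis
$2^{\omega_1}=\omega_2$ is not needed.

The method has several sources. Finite matrices of isomorphic models are due
to Todor\v{c}evi\'c \cite{Tod85}. Kuzeljevi\'c and Todor\v{c}evi\'c
\cite{KT17} studied them, and a continuous variant, as forcings in their own
right. Closure under copying and the amalgam in Lemma~\ref{Amalgam} are those
of the symmetric systems of Asper\'o and Mota \cite{AM15}; see also Abraham
and Cummings \cite{AC12} and \cite[Proposition~3.5]{Kru14}. Agreement below
common limit points also holds for isomorphic models in Krueger's coherent
adequate sets, where it follows from the theory of comparison points. Our
hierarchy of models is of the kind familiar from $\alpha$-properness
\cite{She98}.

Closest in spirit is the work of Miyamoto, who forced a simplified morass
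with finite systems of models \cite{Miy17,Miy24}. In \cite{Miy17} the models
carry countable ordinals, as ours do, and these must come from the rank
function of a suitable countable system containing the finite one. Velleman
\cite{Vel84} derived square from a simplified morass with linear limits, and
Miyamoto \cite{Miy15} adapted that derivation to matrices of models of size
$\omega_1$. The idea of extracting a square from a morass-like system is thus
theirs. What we add is a poset from which the square can be read directly.
Eligibility for a level is a property of a single model, no morass has to be
constructed, and coherence takes two paragraphs.

\section{Preliminaries}

For a set $X$, let $\Lim(X)$ be the set of ordinals $\gamma$ such that
$0<\gamma<\omega_2$ and $\sup(X\cap\gamma)=\gamma$. If $X$ is countable, then
$\Lim(X)$ is countable and its elements have cofinality $\omega$. We write
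$\pi[a]$ for the pointwise image of $a$ under $\pi$. The letter $\theta$
denotes a regular cardinal so large that $H_\theta$ contains all the objects
under discussion.

\begin{df}
A \emph{$\Box_{\omega_1}$-sequence} is a sequence
$\langle C_\alpha\mid\alpha\in\Lim(\omega_2)\rangle$ such that:
\begin{enumerate}
\item $C_\alpha$ is a club in $\alpha$;
\item $C_\gamma=C_\alpha\cap\gamma$ whenever $\gamma\in\Lim(C_\alpha)$;
\item $C_\alpha$ is countable whenever $\cf(\alpha)=\omega$.
\end{enumerate}
The principle $\Box_{\omega_1}$ says that such a sequence exists.
\end{df}

As in \cite{DD13}, $q\ge p$ means that $q$ is the stronger condition. For a
countable $\ms N\prec H_\theta$, a condition $q$ is \emph{$\ms N$-generic} if
for every $r\ge q$ and every dense $\ms D\in\ms N$, some member of
$\ms D\cap\ms N$ is compatible with $r$. A forcing is \emph{proper} if, for
club many such $\ms N$, each condition in $\ms N$ has an $\ms N$-generic
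extension. Proper forcings preserve $\omega_1$, and $\omega_2$-c.c.\ forcings
preserve cardinals and cofinalities $\ge\omega_2$.

We also use the $\Delta$-system lemma \cite{Kun80}: under CH, if
$\langle X_\xi\mid\xi<\omega_2\rangle$ are countable sets, then there are a
set $R$ and a set $S\subseteq\omega_2$ of size $\omega_2$ such that
$X_\xi\cap X_\eta=R$ for all distinct $\xi,\eta\in S$.

\section{Background on elementary submodels}

Assume CH from now on. Then $\omega_2^{\,\omega}=\omega_2$, so we can fix
$H\prec H_{\omega_2}$ of size $\omega_2$ such that $\omega_2\subseteq H$ and
every countable subset of $H$ belongs to $H$. (If $2^{\omega_1}=\omega_2$,
take $H=H_{\omega_2}$.) Fix a bijection $F:\omega_2\to H$ and let
$\mf H:=(H,\in,F)$, with $F$ as a binary predicate.

By a \emph{model} we mean a countable elementary submodel of $\mf H$. Every
model is an element of $H$. Models are well-founded and extensional, so there
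is at most one isomorphism from a model $M$ onto a model $N$. When it exists
we call it $\pi_{M,N}$. By uniqueness,
$\pi_{N,Q}\circ\pi_{M,N}=\pi_{M,Q}$. By elementarity, these maps preserve
every first order property of elements of $H_{\omega_2}$.

\begin{lemma}\label{Basic}
Let $N$ be a model.
\begin{enumerate}
\item Each countable $a\in N$ is a subset of $N$. If $K\in N$ is a model,
then $K\prec N$ and $\Lim(K)\subseteq N$.
\item Suppose that $\alpha\in N$ has cofinality $\omega_1$, and let
$\gamma=\sup(N\cap\alpha)$. Then $\gamma\in\Lim(N)$, $\gamma<\alpha$, and
$\alpha$ is the least ordinal of $N$ which is $\ge\gamma$.
\item Let $\pi:N\to N'$ be an isomorphism of models. Then $\pi(a)=\pi[a]$ for
every countable $a\in N$. If $K\in N$ is a model, then $\pi(K)$ is a model
and $\pi$ restricts to $\pi_{K,\pi(K)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a$ is nonempty, then $N$ contains a map from $\omega$ onto $a$, and
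so contains its values. Apply this to $K$ and to $\Lim(K)$, which is
definable from $K$.

(2) The set $N\cap\alpha$ is nonempty, countable and closed under successors.

(3) The set $\pi(a)$ is countable, so $a\subseteq N$ and
$\pi(a)\subseteq N'$, which gives $\pi(a)=\pi[a]$. From $K\prec N$ we get
$\pi[K]\prec N'\prec\mf H$.
\end{proof}

We shall often use Lemma~\ref{Basic} without mention.

\begin{df}
Two models $M$ and $N$ are \emph{twins} if they are isomorphic and
\begin{equation}\label{Agree}
M\cap\gamma=N\cap\gamma\quad\text{for every }\gamma\in\Lim(M)\cap\Lim(N).
\end{equation}
\end{df}

\begin{lemma}\label{Fix}
If $M$ and $N$ are twins, then $M\cap\xi=N\cap\xi$ for every ordinal
$\xi\in M\cap N$, and $\pi_{M,N}$ fixes every element of $M\cap N$.
\end{lemma}

\begin{proof}
If $\xi\in M\cap N$, then $\xi+\omega\in\Lim(M)\cap\Lim(N)$, so $M$ and $N$
have the same ordinals up to and including $\xi$. Since $\pi_{M,N}$ is an
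order isomorphism between the ordinals of $M$ and those of $N$, it fixes
$\xi$. Finally, each element of $M\cap N$ is $F(\xi)$ for some
$\xi\in M\cap N$.
\end{proof}

\begin{lemma}\label{Copies}
Let $N,N',N''$ be isomorphic models, where $N'$ and $N''$ are twins. If
$K,L\in N$ are twins, then so are $K':=\pi_{N,N'}(K)$ and
$L'':=\pi_{N,N''}(L)$.
\end{lemma}

\begin{proof}
The models $K'$ and $L''$ are isomorphic. Let $L':=\pi_{N,N'}(L)$. Property
\eqref{Agree} is first order, so it passes from the pair $K,L$ to the pair
$K',L'$. Suppose that $\gamma\in\Lim(K')\cap\Lim(L'')$. Then
$\gamma\in N'\cap N''$. By Lemma~\ref{Fix}, $\pi_{N'',N'}$ fixes $\gamma$ and
all ordinals of $N''$ below $\gamma$. It maps $L''$ to $L'$, so
$L''\cap\gamma=L'\cap\gamma$. Hence $\gamma\in\Lim(K')\cap\Lim(L')$, and
$K'\cap\gamma=L'\cap\gamma=L''\cap\gamma$.
\end{proof}

Next we specify which models are eligible for a given level.

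\begin{df}
By recursion on $k<\omega_1$, let $\mf M_k$ be the set of models $N$ such
that for all $i<k$ and $x\in N$ there is $M\in\mf M_i$ with $x\in M\in N$.
\end{df}

Thus $\mf M_0$ is the set of all models. Call $\ms N\prec H_\theta$
\emph{suitable} if it is countable and has $\mf H$ and
$\langle\mf M_i\mid i<\omega_1\rangle$ as elements.

\begin{lemma}\label{Levels}
Let $k<\omega_1$.
\begin{enumerate}
\item A model isomorphic to a member of $\mf M_k$ belongs to $\mf M_k$.
\item If $\ms N$ is suitable and $k\le\ms N\cap\omega_1$, then
$\ms N\cap H\in\mf M_k$.
\item Every $x\in H$ belongs to a member of $\mf M_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$. For (1), let $\pi:N\to N'$ be an isomorphism with
$N\in\mf M_k$, and let $i<k$ and $x\in N$. If $M\in\mf M_i$ and
$x\in M\in N$, then $\pi(x)\in\pi(M)\in N'$, and $\pi(M)\in\mf M_i$ by the
induction hypothesis.

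For (2), the set $\ms N\cap H$ is a model because $\mf H\in\ms N$. Let $i<k$
and $x\in\ms N\cap H$. Then $i\in\ms N$. By (3) for $i$ and elementarity,
there is $M\in\mf M_i\cap\ms N$ with $x\in M$, and $M\in H$.

For (3), apply (2) to a suitable $\ms N$ containing $x$ and $k$.
\end{proof}

\section{Forcing a square}

For a set $p$ of pairs we write $p(i):=\{M\mid(i,M)\in p\}$ and
$\dom(p):=\{i\mid p(i)\ne\emptyset\}$. We call $p(i)$ the $i$-th \emph{level}
of $p$.

\begin{df}
A \emph{system} is a set $p$ of pairs $(i,M)$, with $i<\omega_1$ and
$M\in\mf M_i$, such that:
\begin{enumerate}
\item[(a)] any two models on the same level of $p$ are twins;
\item[(b)] if $i<j$ are in $\dom(p)$ and $M\in p(i)$, then $M\in Q$ for some
$Q\in p(j)$;
\item[(c)] if $i<j$, $Q,Q'\in p(j)$ and $M\in p(i)\cap Q$, then
$\pi_{Q,Q'}(M)\in p(i)$.
\end{enumerate}
The forcing $P$ consists of the finite systems, with $p\le q$ if and only if
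$p\subseteq q$.
\end{df}

Note that $P\subseteq H$. Together with Lemma~\ref{Levels}(3), this gives
$|P|=\omega_2$. The following way of extending a condition is immediate from
the definition:
\begin{equation}\label{Top}
\text{if $p\in P$, $N\in\mf M_k$ and $p\subseteq k\times N$, then }
p\cup\{(k,N)\}\in P.
\end{equation}

\begin{lemma}\label{Inside}
Let $p$ be a system, $k<j$ and $x\in Q\in p(j)$. If $x$ belongs to a member
of $p(k)$, then it belongs to a member of $p(k)\cap Q$.
\end{lemma}

\begin{proof}
Let $x\in M\in p(k)$, and use (b) to find $Q'\in p(j)$ with $M\in Q'$. Then
$x\in Q'\cap Q$, so $\pi_{Q',Q}$ fixes $x$. Hence $x\in\pi_{Q',Q}(M)$, and
this model is in $p(k)\cap Q$ by (c).
\end{proof}

\begin{lemma}\label{Restrict}
If $r\in P$ and $N\in r(k)$, then $r_N:=r\cap(k\times N)$ is a condition.
\end{lemma}

\begin{proof}
Clause (a) is inherited from $r$. So is (c), since
$\pi_{Q,Q'}(M)\in Q'\subseteq N$. Clause (b) follows from (b) for $r$ and
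Lemma~\ref{Inside}.
\end{proof}

The next lemma says that any extension of $r_N$ inside $N$ can be copied to
all the models on the level of $N$.

\begin{lemma}\label{Amalgam}
Suppose that $r,s\in P$, $N\in r(k)$ and
$r_N\subseteq s\subseteq k\times N$. Then
\[
t:=\{(j,Q)\in r\mid j\ge k\}\cup
\{(i,\pi_{N,A}(K))\mid(i,K)\in s,\ A\in r(k)\}
\]
is a condition extending both $r$ and $s$.
\end{lemma}

\begin{proof}
The letters $A,B,C$ will denote members of $r(k)$, and we abbreviate
$\pi_{N,A}$ to $\pi_A$. Taking $A=N$ shows that $s\subseteq t$. If
$M\in r(i)$ with $i<k$, then $M\in A$ for some $A$, and
$\pi_A^{-1}(M)\in r(i)\cap N\subseteq s(i)$. Hence $r\subseteq t$. By
Lemma~\ref{Levels}(1), $t(i)\subseteq\mf M_i$ for all $i$. Clause (a) holds
below level $k$ by Lemma~\ref{Copies}, and on the other levels it is
inherited from $r$.

Observe that
\begin{equation}\label{Trace}
t(i)\cap B=\pi_B[s(i)]\quad\text{for all $i<k$ and $B\in r(k)$.}
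\end{equation}
Indeed, if $K\in s(i)$ and $\pi_A(K)\in B$, then $\pi_{A,B}$ fixes $\pi_A(K)$
by Lemma~\ref{Fix}, so $\pi_A(K)=\pi_B(K)$.

It remains to check (b) and (c) for $i<j$ in $\dom(t)$ and $M\in t(i)$. If
$i\ge k$, they are inherited from $r$. So let $i<k$, and write $M=\pi_A(K)$
with $K\in s(i)$.

\emph{Case 1: $j=k$.} Clause (b) holds as $M\in A$, and (c) follows from
\eqref{Trace}.

\emph{Case 2: $j>k$.} Some $Q\in r(j)$ contains $A$, and therefore contains
$M$. This gives (b). For (c), let $Q,Q'\in r(j)$ with $M\in Q$. By
Lemma~\ref{Inside} applied to $r$, there is $B\in r(k)\cap Q$ with $M\in B$.
Then $C:=\pi_{Q,Q'}(B)\in r(k)$, and $\pi_{Q,Q'}(M)=\pi_{B,C}(M)\in t(i)$ by
Case~1.

\emph{Case 3: $j<k$.} Some $L\in s(j)$ contains $K$, and then
$M\in\pi_A(L)\in t(j)$. This gives (b). For (c), let $Q=\pi_B(L)$ and
$Q'=\pi_C(L')$, where now $L,L'\in s(j)$ are arbitrary, and suppose that
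$M\in Q$. Then $M\in B$, so $\pi_B^{-1}(M)\in s(i)\cap L$ by \eqref{Trace}.
By uniqueness of isomorphisms and (c) for $s$,
\[
\pi_{Q,Q'}(M)=\pi_C\bigl(\pi_{L,L'}(\pi_B^{-1}(M))\bigr)\in\pi_C[s(i)]
\subseteq t(i).\qedhere
\]
\end{proof}

\begin{prop}\label{Proper}
$P$ is proper.
\end{prop}

\begin{proof}
Let $\ms N$ be suitable with $P\in\ms N$, and put $N:=\ms N\cap H$ and
$k:=\ms N\cap\omega_1$. Then $N\in\mf M_k$ by Lemma~\ref{Levels}(2). A
condition belongs to $\ms N$ exactly when it is a subset of $k\times N$. So
for $p\in P\cap\ms N$, the set $q:=p\cup\{(k,N)\}$ is a condition by
\eqref{Top}.

Let $r\ge q$ and let $\ms D\in\ms N$ be dense. Since $r_N\in P\cap\ms N$,
there is $s\in\ms D\cap\ms N$ extending $r_N$. By Lemma~\ref{Amalgam}, $r$
and $s$ are compatible. Thus $q$ is $\ms N$-generic.
\end{proof}

\section{Preservation of $\omega_2$ and the square sequence}

\begin{prop}\label{Chain}
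$P$ has the $\omega_2$-c.c.
\end{prop}

\begin{proof}
Let $\langle p_\xi\mid\xi<\omega_2\rangle$ be conditions. We may assume that
a single $k<\omega_1$ satisfies $\dom(p_\xi)\subseteq k$ for all $\xi$.
Choose $N_\xi\in\mf M_k$ with $p_\xi\in N_\xi$. By the $\Delta$-system lemma,
we may assume that there is $\mu<\omega_2$ such that
$\Lim(N_\xi)\cap\Lim(N_\eta)\subseteq\mu$ whenever $\xi\ne\eta$.

By CH there are at most $\omega_1$ possibilities for $N_\xi\cap\mu$ and for
the isomorphism type of $(N_\xi,\in,F,p_\xi)$. Fix $\xi\ne\eta$ for which
both agree. Then $N_\xi$ and $N_\eta$ are twins, so
$r:=\{(k,N_\xi),(k,N_\eta)\}$ is a condition. The map $\pi_{N_\xi,N_\eta}$
sends $p_\xi$ to $p_\eta$ and fixes the countable ordinals of $N_\xi$. Hence
Lemma~\ref{Amalgam}, with $N=N_\xi$ and $s=p_\xi$, gives a condition
containing $p_\xi\cup p_\eta$.
\end{proof}

\begin{cor}\label{Preserve}
$P$ preserves all cardinals and cofinalities.\qed
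\end{cor}

Let $G\subseteq P$ be generic over $V$, and put $\G:=\bigcup G$. Any finitely
many elements of $\G$ lie in one condition of $G$, so $\G$ is a system. The
set $H$, the models and the sets $\mf M_i$ are still those of $V$.

\begin{lemma}\label{Dense}
The system $\G$ has the following properties.
\begin{enumerate}
\item $\dom(\G)=\omega_1$.
\item Every $x\in H$ belongs to a model of $\G$.
\item If $k$ is a nonzero limit ordinal and $x\in N\in\G(k)$, then $x\in M$
for some $i<k$ and $M\in\G(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in P$ and $i\in\omega_1\setminus\dom(p)$. Suppose first that
$\dom(p)\subseteq i$. Given $x\in H$, choose $M\in\mf M_i$ containing the
pair $(p,x)$. By \eqref{Top}, $p\cup\{(i,M)\}$ is a condition.

Otherwise, let $k$ be the least element of $\dom(p)$ above $i$, and let
$x\in N\in p(k)$. The finite set $a$ consisting of $x$ and the models of
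$p_N$ is an element of $N$. As $N\in\mf M_k$, there is $M\in\mf M_i$ with
$a\in M\in N$. Then $p_N\subseteq i\times M$, so $s:=p_N\cup\{(i,M)\}$ is a
condition by \eqref{Top}. Lemma~\ref{Amalgam} gives an extension of $p$
containing $(i,M)$, and $x\in M$.

By genericity, the two constructions together give (1), and the first gives
(2). For (3), use the second for $p$ containing $(k,N)$, with $i<k$ chosen
above all elements of $\dom(p)\cap k$.
\end{proof}

\begin{df}
Let $\alpha<\omega_2$ have cofinality $\omega_1$. Let $I_\alpha$ be the set
of $i<\omega_1$ such that $\alpha\in M$ for some $M\in\G(i)$. For such $i$
and $M$ put
\[
c_\alpha(i):=\sup(M\cap\alpha),
\]
and let $C_\alpha:=\{c_\alpha(i)\mid i\in I_\alpha\}$.
\end{df}

By Lemma~\ref{Fix}, $c_\alpha(i)$ does not depend on the choice of $M$. By
Lemma~\ref{Dense}(1),(2) and clause (b), $I_\alpha$ is a nonempty final
segment of $\omega_1$.

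\begin{prop}\label{Club}
The map $c_\alpha$ is strictly increasing, continuous and cofinal in
$\alpha$. Hence $C_\alpha$ is a club in $\alpha$ of order type $\omega_1$.
\end{prop}

\begin{proof}
Let $i<j$ be in $I_\alpha$. Take $M\in\G(i)$ and $N\in\G(j)$ with
$\alpha\in M\in N$. Then $c_\alpha(i)\in\Lim(M)\cap\alpha\subseteq
N\cap\alpha$, so $c_\alpha(i)<c_\alpha(j)$.

If $\xi<\alpha$, then some model of $\G$ contains the pair $(\xi,\alpha)$.
So $c_\alpha$ is cofinal.

Finally, let $k>\min(I_\alpha)$ be a countable limit ordinal and let
$\alpha\in N\in\G(k)$. For each $\xi\in N\cap\alpha$, Lemma~\ref{Dense}(3)
applied to the pair $(\xi,\alpha)$ gives $i\in I_\alpha\cap k$ with
$\xi<c_\alpha(i)$. So $c_\alpha$ is continuous at $k$.
\end{proof}

\begin{prop}\label{Cohere}
If $\alpha,\beta<\omega_2$ have cofinality $\omega_1$ and
$\gamma\in C_\alpha\cap C_\beta$, then
$C_\alpha\cap\gamma=C_\beta\cap\gamma$.
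\end{prop}

\begin{proof}
Write $\gamma=c_\alpha(i)=c_\beta(j)$, where we may assume that $i\le j$.
Take $M\in\G(i)$ containing $\alpha$ and $N\in\G(j)$ containing $\beta$. If
$i=j$ let $N':=M$, and otherwise choose $N'\in\G(j)$ with $M\in N'$. In both
cases $\gamma\in\Lim(N)\cap\Lim(N')$, so $N\cap\gamma=N'\cap\gamma$. Therefore
$\pi:=\pi_{N,N'}$ fixes $N\cap\gamma$ pointwise. It sends $\beta$, the least
ordinal of $N$ which is $\ge\gamma$, to the least ordinal of $N'$ which is
$\ge\gamma$. If $i<j$, then $\gamma\in\Lim(M)\subseteq N'$, and so
$\pi(\beta)=\gamma$. This is impossible, because $\cf(\beta)=\omega_1$ and
$\cf(\gamma)=\omega$. Hence $i=j$, $N'=M$ and $\pi(\beta)=\alpha$.

Each element of $C_\beta\cap\gamma$ is $c_\beta(l)$ for some
$l\in I_\beta\cap j$. By Lemma~\ref{Inside}, there is $K\in\G(l)\cap N$ with
$\beta\in K$. Then $\alpha\in\pi(K)$, and $\pi(K)\in\G(l)$ by (c). Also
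$c_\beta(l)=\sup(K\cap\beta)$ lies in $N\cap\gamma$, so it is fixed by $\pi$.
Thus
\[
c_\beta(l)=\pi\bigl(\sup(K\cap\beta)\bigr)=\sup(\pi(K)\cap\alpha)
=c_\alpha(l).
\]
This shows that $C_\beta\cap\gamma\subseteq C_\alpha\cap\gamma$. As $i=j$,
the reverse inclusion follows by symmetry.
\end{proof}

The ordinals of countable cofinality are now filled in by the usual
procedure (see, for example, \cite[\S2]{HRY26}).

\begin{cor}\label{Square}
$V[G]\models\Box_{\omega_1}$.
\end{cor}

\begin{proof}
By Corollary~\ref{Preserve}, $C_\alpha$ has been defined for every
$\alpha<\omega_2$ of cofinality $\omega_1$ in $V[G]$. Let $\gamma<\omega_2$
have cofinality $\omega$. If $\gamma\in\Lim(C_\alpha)$ for some $\alpha$ of
cofinality $\omega_1$, put $C_\gamma:=C_\alpha\cap\gamma$. In this case
$\gamma\in C_\alpha$, so by Proposition~\ref{Cohere} the choice of $\alpha$
does not matter. If there is no such $\alpha$, let $C_\gamma$ be a cofinal
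subset of $\gamma$ of order type $\omega$. In either case $C_\gamma$ is a
countable club in $\gamma$.

To check coherence, suppose that $\gamma<\beta$ and
$\gamma\in\Lim(C_\beta)$. Then $C_\beta$ has order type greater than
$\omega$, so $C_\beta=C_\alpha\cap\beta$ for some $\alpha\ge\beta$ of
cofinality $\omega_1$. Hence $\gamma\in\Lim(C_\alpha)\cap\alpha$. By
Proposition~\ref{Club} we have $\cf(\gamma)=\omega$, and therefore
$C_\gamma=C_\alpha\cap\gamma=C_\beta\cap\gamma$.
\end{proof}

Together with Propositions~\ref{Proper} and~\ref{Chain}, this proves
Theorem~\ref{Main}.

\end{document}
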